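\documentclass[11pt,reqno,oneside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\title{{\bf Short proofs for the mean, variance, and limiting distribution \\ of the number of root ancestral configurations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The root ancestral configurations of a gene tree in a species tree are the sets of gene lineages that can arrive at the species-tree root. For matching trees with $n$ leaves, Disanto, Fuchs, Paningbatan, and Rosenberg showed that their number is asymptotically lognormal under the uniform and Yule--Harding models, and that under the latter its mean and variance are asymptotic to $k_e^n$ and $k_v^n$, with $k_e\approx1.425$ and $k_v\approx2.045$. Their proof for the variance is computer-assisted. We prove all of these statements from one recurrence. The machine verification is replaced by two observations: the generating function has no constant term at any of its poles, which forces the dominant pole to be unique, and conditioning on one root split gives $k_v>k_e^2$. We also express $k_v$ through the first zero of a solution of a hypergeometric equation, from which ten decimals can be certified with a calculator.
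\end{abstract}

\begin{itemize}
\item {\bf Keywords:} ancestral configurations, phylogenetics, Riccati equation, Yule--Harding model.
\item {\bf Mathematics subject classification (2020):} 05A16 $\cdot$ 60C05 $\cdot$ 92D15
\end{itemize}

\section{Introduction}

The probability of a gene tree topology on a given species tree can be computed by tracking, from the leaves to the root, which sets of gene lineages may be present at each species-tree node \citep{Wu12}. These sets are the \emph{ancestral configurations}, and their number governs the cost of the computation. When the two trees have the same labeled topology, the root carries the most configurations. We write $R_n$ for the number of root configurations of a random labeled topology with $n$ leaves.

\citet{DR17} found the asymptotic mean and variance of $R_n$ under the uniform model. \citet{DFPR} then obtained the following results.
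\begin{itemize}
\item[(i)] Under both the uniform and the Yule--Harding model, $\log R_n$ is asymptotically normal, with mean and variance asymptotically linear in $n$.
\item[(ii)] Under the Yule--Harding model, $\E[R_n]\sim k_e^n$, where $k_e=1/(1-e^{-2\pi\sqrt3/9})$.
\item[(iii)] Under the Yule--Harding model, $\V[R_n]\sim k_v^n$, where $k_v=2.0449954971\ldots$
\end{itemize}
Corresponding results for the total number of configurations were given by \citet{DFHPR}.

Statement (i) was deduced from theorems of \citet{Wagner15}. Most of the work lies in (iii). There, \citet{DFPR} linearize a Riccati equation and must show that the resulting function has only one zero of least modulus. They do so with two inductions initialized by computer, a Taylor polynomial of degree 100, minimizations over two grids of about $10^6$ points each, and Rouch\'e's theorem. The inequality $k_v>k_e^2\approx2.03$, needed to pass from the second moment to the variance, is read from the numerical value.

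Here we keep their linearization but prove uniqueness of the zero (Lemma~\ref{pole}) and the inequality $k_v>k_e^2$ (Proposition~\ref{variance}) in a few lines each, without numerical input. A reader interested only in (ii) and (iii) needs just Section~\ref{prelim}, the opening of Section~\ref{yule}, and Sections~\ref{secmean} and \ref{secvar}. The decimals of $k_v$ are evaluated in the Appendix, on which no other argument depends.

We also prove (i) directly, with no appeal to a general limit theorem for tree parameters. The strategy for this part is not new. It is the perturbation of a dominant singularity, as used by \citet{FGM97} for binary search trees, combined with the small-toll idea of \citet{Wagner15} and the quasi-powers argument of \citet{Hwang98}. One short induction supplies the required estimate for both models.

\section{Preliminaries}
\label{prelim}

Section~\ref{models} describes how a random tree splits at its root, Section~\ref{configs} derives the recurrence used throughout, and Section~\ref{tools} lists the analytic facts we need.

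\subsection{The uniform and Yule--Harding distributions}
\label{models}

A \emph{labeled topology} of size $n$ is a rooted binary tree with $n$ labeled leaves. A \emph{labeled history} has, in addition, a linear order of the internal nodes compatible with descent. Their numbers are $T_n=n!\,C_{n-1}/2^{n-1}$ and $H_n=n!\,(n-1)!/2^{n-1}$, where $C_n=\binom{2n}{n}/(n+1)$ \citep{Steel16}. The uniform model draws a labeled topology uniformly. The Yule--Harding model draws a labeled history uniformly and forgets the order.

Choose one of the two root subtrees by a fair coin, and let $I_n$ be its size. A topology with a chosen root subtree of size $j$ is specified by $j$ labels and two smaller topologies. A history is specified by $j$ labels, two smaller histories, and one of $\binom{n-2}{j-1}$ interleavings of their orders. Hence, given $I_n$, the shapes of the two subtrees are independent and follow the same model as the whole tree, and for $1\le j\le n-1$,
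\begin{equation}
\label{split}
\PP[I_n=j]=
\begin{cases}
\dbinom nj\dfrac{T_jT_{n-j}}{2T_n}=\dfrac{C_{j-1}C_{n-j-1}}{C_{n-1}} & \text{(uniform)},\\[3ex]
\dbinom nj\dbinom{n-2}{j-1}\dfrac{H_jH_{n-j}}{2H_n}=\dfrac1{n-1} & \text{(Yule--Harding)}.
\end{cases}
\end{equation}

\subsection{Root configurations and their moments}
\label{configs}

Suppose the gene tree and species tree match, and name each lineage by the node below it. A root configuration is then a set of non-root nodes that meets every path from a leaf to the root exactly once \citep{DR17}. In each root subtree, it consists either of the root of that subtree or of one of that subtree's root configurations. With $X_n=R_n+1$, we therefore have $X_1=1$ and
\begin{equation}
\label{dist}
R_n\stackrel d= X_{I_n}X^*_{n-I_n}\qquad(n\ge2),
\end{equation}
where $(X^*_j)$ is a copy of $(X_j)$, and the two sequences and $I_n$ are independent. Thus $X_2=2$ and $X_3=3$, whereas $X_4$ takes both values 4 and 5 with positive probability. By induction, $X_n\le2^{n-1}$.

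For complex $p$, put
\[
m_n=m_n(p)=\E[X_n^p]\quad(n\ge1),\qquad b_n=b_n(p)=\E[X_n^p-R_n^p]\quad(n\ge2).
\]
Eq.~(\ref{dist}) gives the basic recurrence
\begin{equation}
\label{rec}
m_1=1,\qquad m_n=\sum_{j=1}^{n-1}\PP[I_n=j]\,m_jm_{n-j}+b_n.
\end{equation}

The \emph{total} number $c_n$ of configurations is the sum, over all internal nodes, of the number of root configurations of the subtree at that node. These numbers increase toward the root, so
\begin{equation}
\label{total}
R_n\le c_n\le nR_n.
\end{equation}
We write $a_n\bowtie k^n$ if $a_n^{1/n}\to k$.

\subsection{Analytic tools}
\label{tools}

Besides the residue theorem and Cauchy's estimates, we use two textbook facts.
\begin{itemize}
\item[(A)] If $Q$ is analytic in a disc, then $U''+QU=0$ has a unique solution with prescribed $U$ and $U'$ at a given point, and this solution is analytic in the whole disc. If $Q$ is jointly analytic in $z$ and a parameter, then so is $U$.
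\item[(B)] Let $F(z,p)$ be analytic near $\{|z|\le r\}\times\{0\}$, with $F(z,0)=1-z/z_0$ and $0<z_0<r$. For small $p$, the function $F(\cdot,p)$ has exactly one zero $\rho(p)$ in $|z|\le r$. This zero is simple and analytic in $p$, and $\rho(0)=z_0$.
\end{itemize}
Fact (B) follows from Rouch\'e's theorem and the implicit function theorem. It is needed only for the limit laws.

\section{A criterion for a lognormal distribution}

Both lemmas of this section hold under either model. The first shows that $b_n$ is a small perturbation in Eq.~(\ref{rec}) when $p$ is near 0.

\begin{lemm}
\label{small}
For $n\ge2$ and $|p|\le0.01$, we have $|b_n(p)|\le0.96^n$.
\end{lemm}

\noindent\emph{Proof.} Let $q_n=\E[1/X_n]$. We claim that $q_n\le\frac23(0.95)^n$ for $n\ge2$. This holds for $q_2=\frac12$ and $q_3=\frac13$. For $n\ge4$, the probability that $I_n\in\{1,n-1\}$ is $n/(2n-3)$ or $2/(n-1)$, according to the model, and so is at most $\frac45$. By induction,
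\[
q_n\le\E[1/R_n]=\sum_{j=1}^{n-1}\PP[I_n=j]\,q_jq_{n-j}
\le\frac23(0.95)^n\left(\frac45\cdot\frac1{0.95}+\frac15\cdot\frac23\right)<\frac23(0.95)^n.
\]
Since $1\le R_n$ and $X_n\le 2R_n$,
\[
|X_n^p-R_n^p|=\left|p\int_{R_n}^{X_n}x^{p-1}\,dx\right|\le\frac{2|p|\,2^{n|p|}}{X_n}.
\]
Take expectations and use $0.95\cdot2^{0.01}<0.96$. $\Box$

\medskip

The second lemma is the quasi-powers argument, supplemented by a proof that the limit is nondegenerate. (For conditioned Galton--Watson trees, \citet{CJ18} obtain nondegeneracy by resampling many small subtrees; here one subtree suffices.) Put $\kappa_n=\PP[I_n=4]$. By Eq.~(\ref{split}), $\kappa_n\to5/256$ under the uniform model, and $\kappa_n=1/(n-1)$ for $n\ge5$ under the Yule--Harding model.

\begin{lemm}
\label{crit}
Suppose that $\Lambda$ and $K$ are analytic near $0$, vanish at $0$, and satisfy
\begin{equation}
\label{qp}
m_n(p)=e^{n\Lambda(p)+K(p)}\,[1+o(\kappa_n)]
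\end{equation}
uniformly in a complex neighborhood of $0$. Set $\mu=\Lambda'(0)$ and $\sigma^2=\Lambda''(0)$. Then $\sigma^2>0$,
\[
\E[\log R_n]=\mu n+O(1),\qquad \V[\log R_n]=\sigma^2n+O(1),\qquad
\frac{\log R_n-\E[\log R_n]}{\sqrt{\V[\log R_n]}}\stackrel d\longrightarrow N(0,1).
\]
\end{lemm}

\noindent\emph{Proof.} Shrink the neighborhood so that $|p|\le0.01$, $|e^{\Lambda}|\ge0.97$, and $K$ is bounded. By Lemma~\ref{small}, Eq.~(\ref{qp}) also holds for $\E[R_n^p]=m_n-b_n$. Take logarithms and differentiate at $p=0$, as Cauchy's estimates permit. Each of $\log X_n$ and $\log R_n$ then has mean $\mu n+O(1)$ and variance
\begin{equation}
\label{logvar}
\sigma^2n+K''(0)+o(\kappa_n).
\end{equation}
In particular, $\sigma^2\ge0$. Setting $p=i\tau/\sqrt n$ shows that the characteristic function of $(\log R_n-\mu n)/\sqrt n$ tends to $e^{-\sigma^2\tau^2/2}$.

It remains to exclude $\sigma^2=0$. Let $v_n=\V[\log X_n]$. Conditioning on $I_n$ in Eq.~(\ref{dist}) and separating the larger subtree from the smaller gives, for $n\ge8$,
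\[
\V[\log R_n]\ge\E[v_{I_n}+v_{n-I_n}]\ge\min_{n/2\le j<n}v_j+\kappa_nv_4.
\]
If $\sigma^2=0$, then by Eq.~(\ref{logvar}) both the left side and the minimum equal $K''(0)+o(\kappa_n)$. This is impossible because $v_4>0$. $\Box$

\medskip

The constants $\mu$ and $\sigma^2$ will be expressed through
\[
f_n=b_n'(0)=\E[\log X_n-\log R_n],\qquad g_n=b_n''(0)=\E[\log^2X_n-\log^2R_n].
\]
Both are $O(0.96^n)$ by Lemma~\ref{small} and Cauchy's estimates.

\section{Root configurations under the uniform model}

Under the uniform model, Eq.~(\ref{rec}) becomes a quadratic equation.

\begin{prop}
\label{unif}
Under the uniform model, the conclusions of Lemma~\ref{crit} hold with
\[
\mu=\sum_{n\ge2}\frac{C_{n-1}}{4^{n-1}}f_n,\qquad
\sigma^2=\mu^2+\sum_{n\ge2}\frac{C_{n-1}}{4^{n-1}}(g_n-2\mu nf_n).
\]
\end{prop}

\noindent\emph{Proof.} Let $M=\sum_{n\ge1}C_{n-1}m_nz^n$ and $B=\sum_{n\ge2}C_{n-1}b_nz^n$. Eq.~(\ref{rec}) reads $M=z+M^2+B$, or $(1-2M)^2=1-4z-4B$. By Lemma~\ref{small}, $B$ is analytic for $|z|<1/3.84$ and $|p|<0.01$, and it vanishes when $p=0$. Apply (B) to $1-4z-4B$ with $r=0.26$. For small $p$, we obtain a zero $\rho=\rho(p)$ with $|\rho|\le0.255$ and a factorization
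\[
1-2M=\sqrt{1-z/\rho}\;\sum_{j\ge0}\ell_j(p)z^j.
\]
The last series is a square root of the zero-free function $(1-4z-4B)/(1-z/\rho)$ on $|z|\le0.26$. It is bounded on the boundary circle uniformly in $p$, so $\ell_j=O(0.26^{-j})$ uniformly.

Let $\gamma_n=[z^n]\sqrt{1-z}$, which equals $-2C_{n-1}/4^n$ for $n\ge1$. Comparing coefficients gives
\[
(4\rho)^nm_n=\sum_{j=0}^n\ell_j\rho^j\,\frac{\gamma_{n-j}}{\gamma_n}.
\]
The ratio $\gamma_{n-j}/\gamma_n$ tends to 1 for fixed $j$. It is $O((j+1)^{3/2})$, because $|\gamma_n|$ has order $(n+1)^{-3/2}$ and $n+1\le(j+1)(n-j+1)$. Hence $(4\rho)^nm_n$ converges uniformly in $p$. The limit is analytic and equals 1 at $p=0$, so near 0 it has the form $e^{K(p)}$. This is Eq.~(\ref{qp}) with $\Lambda=-\log(4\rho)$. Differentiating $\rho(p)+B(\rho(p),p)=\frac14$ twice at $p=0$ yields the stated constants. $\Box$

\section{Root configurations under the Yule--Harding model}
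\label{yule}

Under the Yule--Harding model, define for each $p$
\[
Y(z)=\sum_{n\ge1}m_nz^{n-1},\qquad Q(z)=\sum_{n\ge2}(n-1)b_nz^{n-2}.
\]
Their radii of convergence $\alpha$ and $r_Q$ are positive, as $X_n\le2^{n-1}$. Eq.~(\ref{rec}) reads $Y'=Y^2+Q$. Following \citet{DFPR}, we make the classical substitution $U=\exp(-\int_0^zY)$, which gives
\begin{equation}
\label{ode}
U''+QU=0,\qquad U(0)=1,\qquad U'(0)=-1.
\end{equation}
By (A), $U$ extends analytically to $|z|<r_Q$, and $Y=-U'/U$ is meromorphic there.

At a zero $\zeta$ of $U$, uniqueness in (A) gives $U'(\zeta)\ne0$, and Eq.~(\ref{ode}) gives $U''(\zeta)=0$. The Laurent expansion of $Y$ at $\zeta$ therefore has \emph{no constant term}:
\begin{equation}
\label{laurent}
Y(z)=\frac1{\zeta-z}+O(|z-\zeta|).
\end{equation}
If $\zeta$ is the only zero in $|z|\le r$, where $|\zeta|<r<r_Q$, then the residue theorem gives
\begin{equation}
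\label{res}
m_n=\zeta^{-n}+\frac1{2\pi i}\oint_{|z|=r}\frac{Y(z)}{z^n}\,dz=\zeta^{-n}+O(r^{-n}).
\end{equation}
We apply this formula for $p$ near 0, for $p=1$, and for $p=2$.

\subsection{Lognormal distribution}

\begin{prop}
\label{yulelog}
Under the Yule--Harding model, the conclusions of Lemma~\ref{crit} hold with
\begin{align*}
\mu&=\sum_{n\ge2}\frac{2f_n}{n(n+1)},\\
\sigma^2&=\mu^2+\sum_{n\ge2}\left[\frac{2g_n}{n(n+1)}-\frac{2\mu f_n}{n}\right]
-\sum_{j,n\ge2}\frac{4(j-1)(j+2n)f_jf_n}{n(n+1)[(j+n)^3-(j+n)]}.
\end{align*}
\end{prop}

\noindent\emph{Proof.} By Lemma~\ref{small} and (A), $U$ is analytic for $|z|<1/0.96$ and $|p|<0.01$. At $p=0$ we have $Q=0$ and $U=1-z$. By (B), for small $p$ there is a single zero $\rho(p)$ in $|z|\le1.04$, close to 1, and $U'/U$ is uniformly bounded on $|z|=1.04$. Eq.~(\ref{res}) now gives Eq.~(\ref{qp}) with $\Lambda=-\log\rho$, $K=0$, and an exponentially small error.

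To identify the constants, let $U_i$ and $Q_i$ be the $i$th derivatives with respect to $p$ at $p=0$. Then $U_1''=-(1-z)Q_1$ and $U_2''=-(1-z)Q_2-2Q_1U_1$, with zero initial values. From $U(\rho(p),p)=0$ we get $\mu=-U_1(1)$ and $\sigma^2=\mu^2-U_2(1)+2\mu U_1'(1)$. Termwise integration gives the series. $\Box$

\subsection{Mean}
\label{secmean}

For real $p$, the coefficients of $Y$ are positive. In the spirit of Pringsheim's theorem and the daffodil lemma \citep[Chapter IV]{FS09}, we compare $Y$ on an arbitrary ray with $Y$ on the positive axis. Eq.~(\ref{laurent}) makes this comparison decisive.

\begin{lemm}
\label{pole}
Let $p$ be real, and suppose that $\alpha<r_Q$. Then $\alpha$ is the only zero of $U$ in $|z|\le\alpha$, and $m_n=\alpha^{-n}[1+O(\theta^n)]$ for some $\theta<1$.
\end{lemm}

\noindent\emph{Proof.} The function $U=\exp(-\int_0^zY)$ has no zero in $|z|<\alpha$. It has a zero on $|z|=\alpha$, since otherwise $Y$ would be analytic in a larger disc. Let $\omega\alpha$, with $|\omega|=1$, be any such zero. By Eq.~(\ref{laurent}),
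\[
\omega Y(\omega x)=\frac1{\alpha-x}+O(\alpha-x)\qquad\text{as }x\uparrow\alpha.
\]
Because $Y(x)\ge|Y(\omega x)|\to\infty$, the point $\alpha$ is also a zero of $U$, and $Y(x)$ has the same expansion. Subtracting the two, and recalling that $m_1=1$,
\[
1-\re\omega\;\le\;\sum_{n\ge1}m_n(1-\re\omega^n)\,x^{n-1}\;=\;\re\,[Y(x)-\omega Y(\omega x)]\;\longrightarrow\;0.
\]
Hence $\omega=1$. As zeros are isolated, Eq.~(\ref{res}) applies with $\zeta=\alpha$ and some $r>\alpha$. $\Box$

\begin{prop}
\label{mean}
Under the Yule--Harding model, $\E[R_n]=k_e^n[1+O(\theta^n)]$ for some $\theta<1$, where $k_e=1/(1-e^{-2\pi\sqrt3/9})$. Moreover, $\E[c_n]\bowtie k_e^n$.
\end{prop}

\noindent\emph{Proof.} For $p=1$ we have $b_n=1$, so $Q=(1-z)^{-2}$ and $r_Q=1$. Eq.~(\ref{ode}) is an Euler equation, with solution
\begin{equation}
\label{euler}
U(z)=\frac2{\sqrt3}\,\sqrt{1-z}\;\cos\left(\frac\pi6-\frac{\sqrt3}2\log(1-z)\right).
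\end{equation}
Its first positive zero is $1/k_e<1$. Thus $\alpha<r_Q$, and Lemma~\ref{pole} shows that $\alpha=1/k_e$. Now use $\E[R_n]=m_n-1$ and Eq.~(\ref{total}). $\Box$

\subsection{Variance}
\label{secvar}

For $p=2$, the hypothesis of Lemma~\ref{pole} can be checked without solving Eq.~(\ref{ode}).

\begin{prop}
\label{variance}
Under the Yule--Harding model, $\V[R_n]\sim k_v^n$, where $1/k_v$ is the first positive zero of the solution of Eq.~(\ref{ode}) for $p=2$. Moreover, $k_v>k_e^2$ and $\V[c_n]\bowtie k_v^n$.
\end{prop}

\noindent\emph{Proof.} Write $a_n=\E[X_n]$ and $s_n=\E[X_n^2]$. For $p=2$ we have $b_n=2a_n-1$, so $r_Q=1/k_e$. Since $s_n\ge a_n^2$, we have $\alpha\le1/k_e^2<r_Q$. Lemma~\ref{pole} therefore applies. With $k_v=1/\alpha\ge k_e^2$ and a suitable $\theta<1$,
\[
s_n=k_v^n[1+O(\theta^n)],\qquad a_n^2=k_e^{2n}[1+O(\theta^n)].
\]
In Eq.~(\ref{dist}), condition on $I_n$ and on the second factor, and keep only the contribution of $I_n=4$. For $n\ge5$, the law of total variance gives
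\[
s_n-a_n^2=\V[R_n]\ge\frac{\V[X_4]\,s_{n-4}}{n-1}.
\]
The right side has order $k_v^n/n$, because $\V[X_4]>0$. If $k_v$ were equal to $k_e^2$, the left side would be $O(\theta^nk_v^n)$, a contradiction. Hence $k_v>k_e^2$, and $\V[R_n]\sim k_v^n$.

Finally, Eq.~(\ref{total}) gives $\E[c_n^2]\bowtie k_v^n$, and $\E[c_n]^2\bowtie k_e^{2n}$ is exponentially smaller. $\Box$

\section{Discussion}

Table~\ref{summary} collects the results. The constants $\mu$ and $\sigma^2$ are given exactly by the series in Propositions~\ref{unif} and \ref{yulelog}. As the limits of $\E[\log R_n]/n$ and $\V[\log R_n]/n$, they coincide with the constants of \citet{Wagner15} and \citet{DFPR}. Their three-decimal approximations are quoted from those papers and are not used in any proof.

\begin{table}[ht]
\centering
\caption{Asymptotic behavior of the number of root configurations.}
\label{summary}
\smallskip
\begin{tabular}{|l|l|l|l|}
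\hline
Model & Result & Constants & Proposition\\ \hline
Uniform & lognormal law & $(\mu,\sigma^2)\approx(0.272,0.034)$ & \ref{unif}\\
Yule--Harding & lognormal law & $(\mu,\sigma^2)\approx(0.351,0.008)$ & \ref{yulelog}\\
Yule--Harding & $\E[R_n]\sim k_e^n$ & $k_e=1/(1-e^{-2\pi\sqrt3/9})$ & \ref{mean}\\
Yule--Harding & $\V[R_n]\sim k_v^n$ & $k_v=2.0449954971\ldots$ & \ref{variance}, \ref{digits}\\ \hline
\end{tabular}
\end{table}

Because Lemma~\ref{pole} does not require the pole to be located, it covers every real moment $p>1$ under the Yule--Harding model. Jensen's inequality gives $\alpha\le k_e^{-p}<1$ and $0\le b_n\le p\,\E[X_n^{p-1}]\le p\,m_n^{1-1/p}$. Hence $r_Q\ge\alpha^{1-1/p}>\alpha$, and $\E[R_n^p]=m_n-b_n\sim\alpha^{-n}$, again with leading constant 1. This parallels the results of \citet{CJ18} on integer moments of the number of root subtrees in conditioned Galton--Watson trees.

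\subsection*{Appendix. The value of the constant $k_v$}

We first reduce the equation for $p=2$ to one with polynomial coefficients (Lemma~\ref{hyper}), and then locate a real zero of its solution (Proposition~\ref{digits}). Let $P(x)=1+x+x^2$, and define $G$ on $[0,\infty)$ by
\begin{equation}
\label{G}
PG''+2G'+2G=0,\qquad G(0)=1,\qquad G'(0)=-1.
\end{equation}
Up to an affine change of variable, this is Gauss's hypergeometric equation.

\begin{lemm}
\label{hyper}
The function $G$ has a first positive zero $\xi$, and $k_v=1/\varphi(\xi)$, where
\[
\varphi(x)=1-\exp\left(-\frac2{\sqrt3}\arctan\frac{\sqrt3\,x}{x+2}\right).
\]
\end{lemm}

\noindent\emph{Proof.} Let $A$ and $S$ denote the function $Y$ for $p=1$ and $p=2$. For $p=2$ we have $Q=2A'-(1-z)^{-2}$, so
\[
A'=A^2+(1-z)^{-2},\qquad S'=S^2+2A^2+(1-z)^{-2}.
\]
With $x=(1-z)A-1$ and $w=(1-z)S-x$, these equations become
\[
(1-z)\frac{dx}{dz}=P(x),\qquad (1-z)\frac{dw}{dz}=w^2+(2x-1)w+2P(x).
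\]
The first, with $x=0$ at $z=0$, integrates to $z=\varphi(x)$. This map sends $[0,\infty)$ increasingly onto $[0,1/k_e)$. As a function of $x$, therefore, $w$ satisfies $Pw'=w^2+(2x-1)w+2P$ with $w(0)=1$, and it first becomes infinite where $\varphi(x)=1/k_v$. By Eq.~(\ref{G}), $-PG'/G$ solves the same initial value problem, and it first becomes infinite at the first zero of $G$. $\Box$

\begin{prop}
\label{digits}
We have $2.0449954971<k_v<2.0449954972$.
\end{prop}

\noindent\emph{Proof.} We take three Taylor steps, from the centers $x_0=0,\frac12,1$, each of length $h\le\frac12$. For any solution of the differential equation in (\ref{G}), the terms $t_n=G^{(n)}(x_0)h^n/n!$ satisfy
\begin{equation}
\label{taylor}
t_{n+2}=-\frac{(n+1)[nP'(x_0)+2]\,h\,t_{n+1}+(n^2-n+2)\,h^2\,t_n}{(n+1)(n+2)P(x_0)}.
\end{equation}
Approximate $G(x_0+h)$ by $\sum_{n<40}t_n$ and $G'(x_0+h)$ by $h^{-1}\sum_{n<40}nt_n$, round to 12 decimals, and start the next step from the rounded values. The results are
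\[
\begin{array}{l|r|r}
x&\multicolumn{1}{c|}{G}&\multicolumn{1}{c}{G'}\\ \hline
0.5&0.526162901567&-0.865327649327\\
1&0.141884009283&-0.674845367020\\
1.2229302975&0.000000000040&\\
1.2229302976&-0.000000000020&
\end{array}
\]
and in every step $|t_{40}|,|t_{41}|<\varepsilon=4\cdot10^{-15}$.

To bound the error, note that $[P'(x_0)h+h^2]/P(x_0)\le\frac34$ at each center. Eq.~(\ref{taylor}) then gives $|t_{n+2}|\le\frac34\max(|t_n|,|t_{n+1}|)$, so $\sum_{n\ge40}|t_n|\le8\varepsilon$ and $\sum_{n\ge40}n|t_n|\le372\varepsilon$. Including rounding, each step introduces an error of at most $10^{-12}$ in $G$, and each of the first two steps an error of at most $4\cdot10^{-12}$ in $G'$.

An error propagates as a solution $D$ of the same linear equation, for which
\[
\left(D^2+\tfrac12PD'^2\right)'=\left(x-\tfrac32\right)D'^2\le0\qquad(0\le x\le\tfrac32).
\]
As $P\le3$ on $[0,1]$, each of the first two steps changes later values of $G$ by at most $5\cdot10^{-12}$. The last two entries in the table are thus accurate to $1.1\cdot10^{-11}$, and $G$ has a zero between $1.2229302975$ and $1.2229302976$.

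This zero is the first. Between consecutive positive zeros, $y=-G'/G$ runs from $-\infty$ to $\infty$ with $y'=y^2+(2-2y)/P\le y^2+2|y|+2$. The zeros are therefore at least $\int_{-\infty}^{\infty}dy/(y^2+2|y|+2)=\pi/2$ apart. By Lemma~\ref{hyper}, $k_v$ lies between $1/\varphi(1.2229302976)\approx2.04499549713$ and $1/\varphi(1.2229302975)\approx2.04499549719$. $\Box$

\end{document}
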